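\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\linf}{\varliminf_{n\to\infty}}
\newcommand{\lsup}{\varlimsup_{n\to\infty}}

\begin{document}

\title[A short proof of the gap for symmetric sums]{A short proof of the universal gap for symmetric Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosloff's theorem that normalized symmetric Birkhoff sums in infinite measure oscillate by a universal factor. The bound on the ratio of the lower limit to the upper limit improves from $10001/10002$ to $1/\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

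Let $(X,\BB,m,T)$ be a conservative, ergodic, measure preserving system with $m(X)=\infty$, and let $0\le f\in L_1(X,m)$. Aaronson \cite{Aa77} showed that no normalization restores the pointwise ergodic theorem for the sums $S_n(f):=\sum_{k=0}^{n-1}f\circ T^k$. Whatever the constants $a_n>0$, the sequence $S_n(f)/a_n$ has lower limit $0$ a.e.\ or upper limit $\infty$ a.e. When $T$ is invertible, the symmetric sums
\[
\Sigma_n(f):=\sum_{|k|<n}f\circ T^k
\]
can escape this dichotomy. Maucourant and Schapira \cite{MS} found examples among horocycle flows, and Aaronson, Kosloff and Weiss \cite{AKW} among rank one transformations and transformations with a generalized recurrent event. It is also proved in \cite{AKW} that $\Sigma_n(f)/a_n$ still cannot converge a.e.\ to a positive finite limit. Kosloff \cite[Theorem 1]{Ko} made this quantitative: if $a_n\to\infty$ and the lower limit is positive and finite, then its ratio to the upper limit is at most $10001/10002$. This note gives a short proof of his theorem, with a better constant.

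\begin{thm}\label{thm:main}
Let $(X,\BB,m,T)$ be an invertible, conservative, ergodic, measure preserving system with $m(X)=\infty$. For every $0\le f\in L_1(X,m)$ and every eventually positive sequence $a_n$,
\begin{equation}\label{eq:main}
\linf\frac{\Sigma_n(f)}{a_n}\le\frac1{\sqrt2}\,\lsup\frac{\Sigma_n(f)}{a_n}\quad\text{a.e.}
\end{equation}
In particular, where the lower limit is positive and finite, its ratio to the upper limit is at most $1/\sqrt2<10001/10002$.
\end{thm}

The proof uses only the ratio ergodic theorem and Kac's formula. We compare the sums at different points directly with each other, so bounded rational ergodicity and return sequences, on which \cite{AKW,Ko} rely, are not needed. The estimates there on the return sequence at the times $n/9$, $n/3$ and $8n/9$ are replaced by a single inequality, evaluated at two visit times chosen by counting visits.

Several ideas come from earlier work. From \cite{AKW,Ko} we take the plan of following a single orbit, at times when almost all of its sum lies on one side of the origin, and the device of placing two disjoint time windows inside a larger one. Lemma \ref{lem:onesided}, which supplies these times, is a form of Aaronson's theorem, and we include a proof. The doubling inequality \eqref{eq:double} imitates the classical argument, made at the edge of a gap, that sets of fractional dimension have no density; see \cite[Chapter 4]{Fa}. Densities on the line for a general gauge function were studied by Mattila \cite{Ma}.

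The last section deduces the same bound for flows, including horocycle flows.

\subsubsection*{Notation}
\begin{itemize}
\item $b_n\sim c_n$ means $b_n/c_n\to1$, and $s\wedge t:=\min\{s,t\}$.
\item Measure spaces are $\sigma$-finite, and $c/\infty:=0$ for $0\le c<\infty$.
\item In Sections \ref{sec:prelim}--\ref{sec:proof}, $(X,\BB,m,T)$ is as in Theorem \ref{thm:main}. The same assumptions then hold for $T^{-1}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We recall two classical facts, both of which can be found in \cite{Aa97}. Let $D\in\BB$ with $0<m(D)<\infty$.

\subsubsection*{The ratio ergodic theorem}
For $f\in L_1(X,m)$, almost everywhere $S_n(1_D)\to\infty$ and
\begin{equation}\label{eq:hopf}
\lim_{n\to\infty}\frac{S_n(f)}{S_n(1_D)}=\lim_{n\to\infty}\frac{\Sigma_n(f)}{\Sigma_n(1_D)}=\frac1{m(D)}\int_Xf\,dm.
\end{equation}
The first limit is Hopf's theorem. The second follows by applying that theorem to both $T$ and $T^{-1}$.

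\subsubsection*{Return times}
Let $\varphi(y):=\min\{k\ge1:T^ky\in D\}$, which is finite a.e. Kac's formula states that for measurable $g\ge0$,
\begin{equation}\label{eq:kac}
\int_DS_{\varphi(y)}(g)(y)\,dm(y)=\int_Xg\,dm.
\end{equation}
The set of points that visit $D$ at some time in $[0,n)$ has measure
\begin{equation}\label{eq:L}
L_n:=m\Big(\bigcup_{k=0}^{n-1}T^{-k}D\Big)=\sum_{k=0}^{n-1}m\big(D\cap\{\varphi\ge n-k\}\big)=\int_D\varphi\wedge n\,dm,
\end{equation}
as one sees by splitting it according to the time $k$ of the last such visit. Almost every point eventually visits $D$, so $L_n\uparrow m(X)=\infty$.

\section{A gap between the symmetric sums at different points}

The following statement involves no normalizing sequence.

\begin{thm}\label{thm:gap}
Let $B\subset A$ be measurable sets with $0<m(B)\le m(A)<\infty$. Suppose that $K\ge1$ and $N\in\mathbb N$ satisfy
\begin{equation}\label{eq:K}
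\Sigma_n(1_A)(x)\le K\,\Sigma_n(1_A)(y)\quad\text{for all }x,y\in B,\ n\ge N.
\end{equation}
Then $K\ge\sqrt2$.
\end{thm}

We first show that \eqref{eq:K} forces the sums to be nearly one-sided infinitely often.

\begin{lem}\label{lem:onesided}
Under the hypotheses of Theorem \ref{thm:gap},
\[
\linf\frac{S_n(1_A)}{\Sigma_n(1_A)}=0\quad\text{a.e.\ on }B.
\]
\end{lem}

\begin{proof}
Each of these ratios is positive on $B$, since $B\subset A$. So if the lemma fails, there are $\epsilon>0$ and a set $D\subset B$ of positive measure on which $S_n(1_A)\ge\epsilon\,\Sigma_n(1_A)$ for all $n\ge1$. With $M:=\max\{K/\epsilon,N\}$ we get
\[
S_n(1_A)(x)\le M\,S_n(1_A)(y)\quad\text{for all }x,y\in D,\ n\ge1.
\]
For $n\ge N$ this follows from \eqref{eq:K}, and for $n<N$ both sums lie in $[1,N]$.

Let $\varphi$ and $L_n$ be as in Section \ref{sec:prelim} for this set $D$. The function $S_n(1_D)$ has integral $n\,m(D)$ and vanishes outside a set of measure $L_n$. It is everywhere at most $\sup_DS_n(1_A)$, as one sees by starting the sum at the first visit to $D$. Hence
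\[
n\,m(D)\le M L_n\,S_n(1_A)(y)\quad\text{for all }y\in D,\ n\ge1.
\]
Apply this with $\varphi(y)\wedge n$ in place of $n$. Since $L_n$ and $S_n(1_A)$ are nondecreasing in $n$, we obtain for a.e.\ $y\in D$
\[
\frac{\varphi(y)\wedge n}{L_n}\le\frac{M}{m(D)}\,S_{\varphi(y)}(1_A)(y).
\]
The right side does not depend on $n$ and is integrable on $D$ by \eqref{eq:kac}. The left side tends to $0$ a.e.\ because $L_n\to\infty$, yet its integral over $D$ equals $1$ by \eqref{eq:L}. This contradicts the dominated convergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume $K<2$. For $x\in B$ put $E:=\{k\ge1:T^kx\in B\}$ and
\[
F(n):=\sum_{0<k<n}1_A(T^kx),\qquad G(n):=\sum_{-n<k\le0}1_A(T^kx).
\]
Both functions are nondecreasing, and
\[
\Sigma_k(1_A)(x)=F(k)+G(k),\qquad\Sigma_k(1_A)(T^kx)=F(2k).
\]
So \eqref{eq:K}, applied to the points $T^kx$ and $x$, gives
\begin{equation}\label{eq:double}
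F(2k)\le K\big(F(k)+G(n)\big)\quad\text{for }k\in E,\ N\le k\le n.
\end{equation}

Almost every $x\in B$ has the following two properties, and we fix one such point.
\begin{itemize}
\item[(a)] $G(n)=o(F(n))$ as $n\to\infty$ along some infinite set $\mathcal N\subset\mathbb N$.
\item[(b)] $E=\{k_1<k_2<\cdots\}$ is infinite, $F(k_j)\to\infty$ and $F(k_{j+1})\sim F(k_j)$.
\end{itemize}
Indeed, (a) is Lemma \ref{lem:onesided} for $T^{-1}$, which also satisfies \eqref{eq:K}. Property (b) holds because $F(k_j)\sim j\,m(A)/m(B)$ by \eqref{eq:hopf}.

From now on $n\to\infty$ along $\mathcal N$. Define two visit times, depending on $n$, by
\[
u:=\min\{k\in E:F(k)\ge\tfrac12F(n)\},\qquad v:=\min\{k\in E:k\ge2u\}.
\]
Both tend to infinity. Their predecessors $u',v'$ in $E$ satisfy $F(u')<\frac12F(n)\le F(u)$ and $F(v')\le F(2u)\le F(v)$. So (b) gives
\begin{equation}\label{eq:uv}
F(u)\sim\tfrac12F(n),\qquad F(v)\sim F(2u).
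\end{equation}
In particular $N\le u<n$ for large $n$. By \eqref{eq:double} and (a),
\[
F(v)\sim F(2u)\le K\big(F(u)+G(n)\big)\sim\tfrac K2F(n).
\]
Since $K<2$, it follows that also $v<n$ for large $n$.

The time windows $(-u,u)$ and $(v-u,v+u)$ are disjoint and lie in $(-n,2v)$. Their centers correspond to the points $x,T^vx\in B$. By \eqref{eq:K}, each window therefore contains at least $K^{-1}\Sigma_u(1_A)(T^ux)=K^{-1}F(2u)$ visits to $A$. Adding the two counts and using \eqref{eq:double} with $k=v$,
\[
\frac2K\,F(2u)\le G(n)+F(2v)\le K\,F(v)+(K+1)\,G(n).
\]
Divide by $F(v)$ and pass to the limit. We have $F(2u)/F(v)\to1$ by \eqref{eq:uv}, and $G(n)/F(v)\le2G(n)/F(n)\to0$ by (a). Thus $2/K\le K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that \eqref{eq:main} fails on a set $A$ with $0<m(A)<\infty$. Then $\int_Xf\,dm>0$, so by \eqref{eq:hopf} the same inequality with $1_A$ in place of $f$ fails at a.e.\ $x\in A$. At such a point the upper limit is finite and is less than $\sqrt2$ times the lower limit. Hence there are rationals $0<p<q<\sqrt2\,p$ and $N\in\mathbb N$ with
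\[
p\,a_n\le\Sigma_n(1_A)(x)\le q\,a_n\quad\text{for all }n\ge N.
\]
There are only countably many triples $(p,q,N)$, so one of them works for all $x$ in a set $B\subset A$ of positive measure. Then \eqref{eq:K} holds with $K=q/p<\sqrt2$, contradicting Theorem \ref{thm:gap}. \qed

\begin{rem}
For a boundedly rationally ergodic $T$ with return sequence $a_n(T)$, let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $\Sigma_n(f)/(2a_n(T))$, where $f\ge0$ has integral $1$. It is known that $1\le\overline\beta<\infty$ \cite[\S1]{AKW}. Theorem \ref{thm:main} thus gives $\overline\beta-\underline\beta\ge1-1/\sqrt2$, in place of the bound $1/5000$ of \cite{Ko}. There are examples with $\overline\beta=1$ and $\underline\beta=1/2$ \cite[\S4]{AKW}, so the best constant in Theorem \ref{thm:main} lies in $[1/2,1/\sqrt2]$. We do not know its value.
\end{rem}

\section{Application to horocycle flows}

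The continuous time statement follows from the discrete one.

\begin{cor}\label{cor:flow}
Let $(\phi_s)_{s\in\mathbb R}$ be a measurable, conservative, ergodic, measure preserving flow on a standard space $(X,\BB,m)$ with $m(X)=\infty$. For every $0\le f\in L_1(X,m)$ and every positive function $a(t)$,
\[
\varliminf_{t\to\infty}\frac1{a(t)}\int_{-t}^tf\circ\phi_s\,ds\le\frac1{\sqrt2}\,\varlimsup_{t\to\infty}\frac1{a(t)}\int_{-t}^tf\circ\phi_s\,ds\quad\text{a.e.}
\]
\end{cor}

\begin{proof}
The map $T:=\phi_1$ is conservative. It has no invariant set $Y$ with $0<m(Y)<\infty$, for otherwise $\int_0^11_Y\circ\phi_s\,ds$ would be a nonzero integrable function invariant under the flow. So almost every ergodic component of $T$ is conservative and has infinite measure. Apply Theorem \ref{thm:main} on these components, with $g:=\int_{-1/2}^{1/2}f\circ\phi_s\,ds$ and $a_n:=a(n-\frac12)$. Since $\Sigma_n(g)=\int_{-t}^tf\circ\phi_s\,ds$ for $t=n-\frac12$, the inequality holds along these values of $t$. Allowing all $t$ can only decrease the lower limit and increase the upper limit.
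\end{proof}

Let $S$ be a non elementary convex cocompact hyperbolic surface of infinite area, with critical exponent $\delta$. Its horocycle flow $(h^s)$ is conservative and ergodic for the infinite Burger--Roblin measure $m$ \cite{Bu,Ro}. Let $f\ge0$ be continuous and compactly supported on $T^1S$, with $\int f\,dm=1$. By \cite{MS}, the lower and upper limits $c_S$ and $C_S$ of $t^{-\delta}\int_{-t}^tf\circ h^s\,ds$ are a.e.\ positive and finite. Kosloff \cite{Ko} observed that his method keeps $c_S/C_S$ away from $1$, uniformly in $S$. Corollary \ref{cor:flow} gives the explicit bound $c_S/C_S\le1/\sqrt2$.

\end{document}
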